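\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Est}{Est}
\DeclareMathOperator{\val}{val}
\newcommand{\maxcut}{\ensuremath{\operatorname{Max-Cut}}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Space Bounds for Streaming Max-Cut in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

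\begin{abstract}
Jiang, Peng and Wang showed that the \maxcut value of a sliding window of $w$ points, in a general metric of aspect ratio $\Delta$, can be $(1+\epsilon)$-approximated in space $\poly(\epsilon^{-1}\log(w\Delta))$. We determine the optimal bound. Our algorithm stores $O(\epsilon^{-2}\log w)$ points, whatever the aspect ratio. With $b$-bit point identifiers, the space complexity is
\[
\Theta\big(\epsilon^{-2}\,b\log w+\epsilon^{-1}\log(w\Delta)\log w\big)\ \text{ bits}
\]
whenever $w$ and $2^b$ exceed a fixed polynomial in $\epsilon^{-1}\log\Delta$. For insertion-only streams it is $\Theta(\epsilon^{-2})$ words.

We also settle dynamic streams up to poly-logarithmic factors. With a distance oracle and $n$ updates, an $\alpha$-approximation takes $\tilde\Theta(\min\{n,\Delta/\alpha\})$ bits, which raises the known $\Omega(n^{1/3})$ lower bound to near-linear. If the metric is public, poly-logarithmic space suffices for a $(1+\epsilon)$-approximation. This answers a question of Jiang, Peng and Wang in the negative.
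\end{abstract}

\section{Introduction}

Metric \maxcut is a standard test case for approximation, sublinear-time and streaming algorithms~\cite{FK01,Indyk99,FS05,CJK23,MW26}. The input is a multiset $P$ of points from a metric space $(V,\dist)$, and the quantity of interest is
\[
\maxcut(P):=\max_{S\subseteq P}\sum_{x\in S}\sum_{y\in P\setminus S}\dist(x,y).
\]
A streaming algorithm sees the points one at a time and must estimate this value in small space.

For Euclidean inputs, a $(1+\epsilon)$-approximation is possible in poly-logarithmic space even when points may be deleted~\cite{CJK23}. Jiang, Peng and Wang~\cite{JPW25} were the first to treat general metrics. They gave poly-logarithmic algorithms for insertion-only and sliding-window streams, and an $\Omega(n^{1/3})$ lower bound for dynamic streams. This separates the models, but leaves the space complexity of each of them undetermined.

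\subsection{Our Results}

We give tight or nearly tight bounds in all three models. An \emph{insertion-only} stream lists the points of $P$. In a \emph{sliding-window} stream, $P$ consists of the latest $w$ points, and the answer at each fixed time must be correct with probability $2/3$. A \emph{dynamic} stream inserts and deletes points, and $P$ is what remains at the end. All nonzero distances lie in $[1,\Delta]$, where $\Delta\ge2$.

\begin{definition}[Access to the Metric~\cite{JPW25,KPSW25}]\label{def:model}
Every point has a unique $b$-bit identifier (ID). In the \emph{distance oracle model}, the algorithm may ask for the distance between two IDs that have already occurred in the stream, and a run that submits any other ID fails. In the \emph{public-metric model}, it may enumerate $V$ and query any pair.
\end{definition}

We work in the distance oracle model unless we say otherwise. Space is the number of bits kept from one update to the next. Our algorithms also use $O(1)$ registers for arithmetic on the oracle's answers.

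\paragraph{Sliding-Window Streams.}
Our main result is tight in all four parameters.

\begin{theorem}[Informal; see Theorems~\ref{thm:window} and~\ref{thm:window-lb}]
Metric \maxcut can be $(1+\epsilon)$-approximated in sliding windows by an algorithm that stores $O(\epsilon^{-2}\log w)$ IDs. If $\min\{w,2^b\}\ge(\epsilon^{-1}\log\Delta)^{C}$ for a suitable constant $C$, it uses
\[
O\big(\epsilon^{-2}\,b\log w+\epsilon^{-1}\log(w\Delta)\log w\big)
\]
bits in total. This is optimal up to a constant factor, even for public metrics.
\end{theorem}

Thus, with IDs and words of $\Theta(\log(w\Delta))$ bits, the answer is $\Theta(\epsilon^{-2}\log w)$ words. The algorithm of~\cite{JPW25} runs up to $O(\epsilon^{-5}\log^9(w\Delta))$ samplers, each with a coreset. Inserting the recent optimal sample bound of Bender and Krauthgamer~\cite{BK26} still leaves $O(\epsilon^{-3}\log^2(w\Delta))$ samplers, before the coresets are counted. For insertion-only streams we remove all logarithmic factors and use $O(\epsilon^{-2})$ words (Theorem~\ref{thm:insertion}), which is again optimal.

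\paragraph{Dynamic Streams.}
We find the whole trade-off between space and approximation ratio.

\begin{theorem}[Informal; see Theorems~\ref{thm:dyn-lb} and~\ref{thm:dyn-ub}]
An $\alpha$-approximation on dynamic streams with $n$ updates requires $\Omega(\min\{\Delta/\alpha,\ n/\log^3n\})$ bits. For every $\alpha$ bounded away from $1$, this is tight up to a factor $\poly(b,\log(n\Delta))$.
\end{theorem}

The lower bound of~\cite{JPW25} is the case $\alpha=\Delta/n^{1/3}$. For $\alpha\le\Delta/n$, our bound says that storing the entire stream is essentially optimal. The authors of~\cite{JPW25} asked whether their lower bound can be proved in the public-metric model, as was done for the diameter~\cite{KPSW25}. It cannot.

\begin{theorem}[Informal; see Theorem~\ref{thm:dyn-ub}]
For every public metric, \maxcut can be $(1+\epsilon)$-approximated in dynamic streams using $\epsilon^{-2}\poly(b,\log(n\Delta/\epsilon))$ bits.
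\end{theorem}

We optimize space only. Answering a query takes time exponential in $\epsilon^{-2}$, and the public-metric algorithm scans $V$ at each update. The exact logarithmic factors for dynamic streams remain open.

\subsection{Technical Overview}

\subsubsection{Upper Bounds}

\paragraph{Uniform Samples and One Number.}
Earlier algorithms sample a point in proportion to its total distance from the others, because a uniform sample misses outliers. In a sliding window, this calls for a separate sample for each possible magnitude of the answer. We show that the outliers need not be sampled at all. It is enough to have $O(\epsilon^{-2})$ uniform samples, a reasonably central point $c$, and an estimate of the single number $\sum_{x\in P}\dist(x,c)$.

To see why, write $\dist(x,y)=\dist(x,c)+\dist(y,c)-g(x,y)$. The function $g$ is large only if \emph{both} points are far from $c$, so it has a small second moment. The other two terms are heavy-tailed. However, a far point may be placed on the smaller side of the cut, and then only the total distance of such points matters. We analyze the resulting estimator by symmetrization and contraction, the tools with which~\cite{BK26} first obtained the $\epsilon^{-2}$ rate for \maxcut.

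\paragraph{Counters for All Suffixes.}
It remains to estimate the sum of distances from the window to a central point, which we call an anchor. We keep counters for a few suffixes, as in exponential and smooth histograms~\cite{DGIM02,BO10}, but the counters own no points. They share $O(\log w)$ anchors and one pool of uniform samples. Whenever a suffix doubles in length it moves to a new anchor, and its counter is corrected from the samples. This uses Indyk's observation that a uniform sample estimates the \emph{difference} between the costs of two centers~\cite{Indyk99}. The main step is to bound the accumulated error for all suffixes of the window at once, without losing a factor of $\log w$.

\subsubsection{Lower Bounds}

The sliding-window bounds are reductions from indexing. For dynamic streams we follow~\cite{JPW25} in using far-apart clusters, one of which survives and may hide an outlier, and in attaching a random bit to each ID. The new ingredient is the order of insertion. In each phase half of the clusters stop growing and the others double. Every phase then inserts the same number of points, so a small memory knows very little about which points of a typical cluster are old. Summing over the phases, the algorithm is hardly more likely to recall the first point of the surviving cluster than a random one. We hide the outlier in that first point.

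\subsection{Related Work}

Fernandez de la Vega and Kenyon~\cite{FK01} gave a PTAS for metric \maxcut. Chen, Jiang and Krauthgamer~\cite{CJK23} showed that $O(\epsilon^{-4})$ importance samples preserve its value, and~\cite{BK26} improved this to $O(\epsilon^{-2})$. Menand and Waingarten~\cite{MW26} also recover an implicit cut from a Euclidean stream.

In sliding windows, clustering has been studied through coresets~\cite{WZZ23}, and $k$-center has been studied with distance oracles~\cite{CSS16,GHM26}. In the small-space algorithms of these works, the number of stored points grows with $\log\Delta$. In dynamic streams over a public metric, a constant approximation to the diameter needs polynomial space~\cite{KPSW25}.

\section{Preliminaries}

Write $[m]:=\{1,\dots,m\}$ and $a^+:=\max\{a,0\}$. Logarithms are binary. Datasets are multisets, and copies of a point count as different elements. Let
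\[
\med(P,c):=\sum_{x\in P}\dist(x,c),\qquad \med(P):=\min_{o\in P}\med(P,o),\qquad Q(P):=\sum_{x\in P}\med(P,x).
\]
Note that $\med(P)$ is either $0$ or at least $1$. A number $\eta$ is an \emph{$\alpha$-approximation} if $\eta\le\maxcut(P)\le\alpha\eta$. An estimate with relative error $\epsilon/3$ becomes a $(1+\epsilon)$-approximation after division by $1+\epsilon/3$. The next fact follows from a random cut, averaging, and the triangle inequality.

\begin{fact}\label{fact:basic}
We have $Q(P)/4\le\maxcut(P)\le Q(P)/2$, and $|P|\med(P)\le Q(P)\le2|P|\med(P,c)$ for every $c\in V$.
\end{fact}

We use Doob's inequality in the form $\E\max_k(\sum_{i\le k}X_i)^2\le4\sum_i\E X_i^2$, for independent $X_i$ of mean zero.

\section{Algorithms for Insertion-Only Streams}

This section develops the estimator behind all our $(1+\epsilon)$-approximations and gives its simplest application.

\begin{theorem}\label{thm:insertion}
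For $\epsilon\in(0,1/2)$, there is an algorithm that reads an insertion-only stream $P$ of at most $n$ points and outputs a $(1+\epsilon)$-approximation to $\maxcut(P)$ with probability at least $2/3$. It uses $O(\epsilon^{-2}b+\log n+\log\log\Delta)$ bits.
\end{theorem}

\subsection{Some Tools}

Fix $c\in V$ and points $x_1,\dots,x_m$. Put $r(x):=\dist(x,c)$ and $g(x,y):=r(x)+r(y)-\dist(x,y)$. For $S\subseteq[m]$ let $a_S:=2|S|/m-1$. For $\rho\ge0$ define
\begin{equation}\label{eq:est}
\Est(\rho):=\max_{S\subseteq[m]}\Big\{\frac{|S|}{m}\rho-\frac1m\sum_{i\in S}\min\{a_S^+r(x_i),3\rho\}-\frac1{m^2}\sum_{i\in S}\sum_{j\notin S}g(x_i,x_j)\Big\}.
\end{equation}
This can be evaluated by enumerating $S$, using the IDs of $c,x_1,\dots,x_m$. It is $4$-Lipschitz in $\rho$.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $|P|=n$, $c\in V$ and $R:=\med(P,c)/n$. If $x_1,\dots,x_m$ are independent uniform samples from $P$, then
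\[
\E\big|\Est(R)-\maxcut(P)/n^2\big|=O(R/\sqrt m).
\]
\end{lemma}

We prove the lemma in Section~\ref{sec:key}, and first derive the theorem from it.

\begin{corollary}\label{cor:key}
Let $c$ be a random point independent of the samples, and let $F$ be a random number. Suppose that
\begin{equation}\label{eq:goal}
\E\med(P,c)=O(\med(P))\qquad\text{and}\qquad\E|F-\med(P,c)|=O(\med(P)/\sqrt m).
\end{equation}
If $m\ge C\epsilon^{-2}$ for a large constant $C$, then $n^2\Est(F^+/n)/(1+\epsilon/3)$ is a $(1+\epsilon)$-approximation with probability at least $2/3$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:key} and the Lipschitz property, $n^2\Est(F^+/n)$ has expected error $O(n\med(P)/\sqrt m)$. This is $O(\maxcut(P)/\sqrt m)$ by Fact~\ref{fact:basic}. Apply Markov's inequality.
\end{proof}

\subsection{The Algorithm}

Maintain $m=\Theta(\epsilon^{-2})$ independent uniform reservoir samples $x_1,\dots,x_m$ of the stream $p_1,p_2,\dots$. Start with the anchor $c_0:=p_1$ and the counter $F:=0$. When $p_t$ arrives, update the samples and add to $F$ the distance from $p_t$ to the current anchor. If $t=2^j$ with $j\ge1$, also move to a new anchor $c_j$, drawn uniformly from $p_{t/2+1},\dots,p_t$ by a separate reservoir, and set
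\[
F\gets F+\frac tm\sum_{i=1}^m\big(\dist(x_i,c_j)-\dist(x_i,c_{j-1})\big).
\]
At the end, apply Corollary~\ref{cor:key} to $F$ and the last anchor $c$.

\subsection{Proof of Theorem~\ref{thm:insertion}}

Let $o$ attain $\med(P)$. The anchors are uniform in disjoint parts of the stream, and the part of $c_j$ has at least $2^{j-1}$ points. Hence $\sum_j2^j\,\E\dist(c_j,o)\le2\med(P)$. In particular $\E\med(P,c)\le\med(P)+|P|\,\E\dist(c,o)\le5\med(P)$.

Condition on the anchors. If each correction were replaced by its mean, $F$ would equal $\med(P,c)$. The $j$-th correction has standard deviation at most $2^j\dist(c_{j-1},c_j)/\sqrt m$. Summing and using the triangle inequality through $o$ gives $\E|F-\med(P,c)|\le6\med(P)/\sqrt m$. This proves~\eqref{eq:goal}.

We store $O(m)$ IDs, the time, and $F$. We round $F$ to $O(\log(nm))$ significant bits, and to zero if $|F|<1/(nm)$. There are at most $2n$ roundings and always $|F|=O(n\med(P))$, so they add an error $O(\med(P)/m)$. The exponent of $F$ takes $O(\log\log(nm\Delta))$ bits.\qed

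\subsection{Proof of Key Lemma~\ref{lem:key}}\label{sec:key}

Let $M:=\maxcut(P)/n^2$, and let $\mu$ be the uniform distribution on $P$. For signed measures $\nu,\nu'$ on $P$, write $\nu(h):=\sum_x\nu(x)h(x)$ and $g(\nu,\nu'):=\sum_{x,y}\nu(x)\nu'(y)g(x,y)$. Let $\one_x$ be the unit mass at $x$, and let $u\mu$ be the measure with density $u$. Set $\psi_a:=\min\{a^+r,3R\}$ and $\gamma(x):=\E_{y\sim\mu}g(x,y)$. The triangle inequality gives $0\le g(x,y)\le2\min\{r(x),r(y)\}$, so
\begin{equation}\label{eq:g}
0\le\gamma\le2R,\qquad \E_{x,y\sim\mu}\,g(x,y)^2\le4\,\E_{x,y\sim\mu}\,r(x)r(y)=4R^2.
\end{equation}

\paragraph{Step I: Truncation.}
For $u:P\to[0,1]$ with $\beta:=\mu(u)$, the value of the fractional cut $u$ is
\[
\val(u):=\E_{x,y\sim\mu}\big[\dist(x,y)u(x)(1-u(y))\big]=\beta R-(2\beta-1)\mu(ru)-g(u\mu,(1-u)\mu).
\]
Independent rounding shows that $\val(u)\le M$. We claim that for every $a\in[-1,1]$,
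\begin{equation}\label{eq:trunc}
H(u,a):=\beta R-\mu(\psi_au)-g(u\mu,(1-u)\mu)\le M+R\,|2\beta-1-a|.
\end{equation}
Let $v$ equal $u$ where $a^+r\le3R$ and $0$ elsewhere, and let $\kappa:=\mu(u-v)$. Then $\mu(\psi_au)=a^+\mu(rv)+3R\kappa$. By~\eqref{eq:g}, $g(v\mu,(1-v)\mu)\le g(u\mu,(1-u)\mu)+2R\kappa$. Also $2\mu(v)-1\le a^++|2\beta-1-a|$ and $0\le\mu(rv)\le R$. Therefore
\[
M\ge\val(v)\ge(\beta-\kappa)R-a^+\mu(rv)-R|2\beta-1-a|-g(u\mu,(1-u)\mu)-2R\kappa,
\]
which is~\eqref{eq:trunc}.

\paragraph{Step II: The Estimate Is Not Too Small.}
Let $u$ indicate the larger side of a maximum cut, and let $a:=2\beta-1\ge0$. Then $H(u,a)\ge\val(u)=M$. Take $S:=\{i:u(x_i)=1\}$ in~\eqref{eq:est}, at first with $a$ in place of $a_S$. This expression has mean at least $H(u,a)$, since its last term has mean $-(1-1/m)\,g(u\mu,(1-u)\mu)$. Each of its three terms has variance $O(R^2/m)$. For the last term this follows from~\eqref{eq:g}, because only $O(m^3)$ pairs of summands share a sample.

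Restoring $a_S$ changes the expression by at most $|a_S-a|\cdot\frac1m\sum_ir(x_i)$. Since $\E[|a_S-a|\mid x_i]\le3/\sqrt m$, this has expectation at most $3R/\sqrt m$. Hence $\E(M-\Est(R))^+=O(R/\sqrt m)$.

\paragraph{Step III: The Estimate Is Not Too Large.}
As $|z|=z+2(-z)^+$, it remains to prove $\E\Est(R)\le M+O(R/\sqrt m)$. For $a\in[-1,1]$ and signed measures $\nu_1,\dots,\nu_m$, let $z_i:=2\nu_i(1)-1-a$ and
\[
\Phi(a;\nu_1,\dots,\nu_m):=\frac1m\sum_i\nu_i(R-\psi_a-\gamma)+\frac1{m^2}\sum_{i\ne j}\big(g(\nu_i,\nu_j)-R\sqrt m\,z_iz_j\big).
\]
Given $S$, take $a=a_S$, and take $\nu_i=\one_{x_i}$ for $i\in S$ and $\nu_i=0$ otherwise. Then $\sum_iz_i=0$, so $\sum_{i\ne j}z_iz_j\le0$. Comparing with~\eqref{eq:est} gives
\[
\Est(R)\le\sup_{a,\ \nu_i\in\{0,\one_{x_i}\}}\Phi+\frac1m\sum_i\Big|\gamma(x_i)-\frac1m\sum_{j\ne i}g(x_i,x_j)\Big|.
\]
The last term has expectation $O(R/\sqrt m)$ by~\eqref{eq:g}.

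Let $\sigma_1,\dots,\sigma_m$ be independent uniform signs. We claim that
\begin{equation}\label{eq:replace}
\E\sup_{a,\ \nu_i\in\{0,\one_{x_i}\}}\Phi\ \le\ \E\sup_{a,\ f_i:P\to\{0,1\}}\Phi\big(a;f_1\mu+2\sigma_1\one_{x_1},\dots,f_m\mu+2\sigma_m\one_{x_m}\big).
\end{equation}
We change the range of one $\nu_i$ at a time, by symmetrization and contraction~\cite{LT91}. Fix all $x_j,\sigma_j$ with $j\ne i$, and let $\theta$ collect the optimization variables other than $\nu_i$. As $\Phi$ is affine in $\nu_i$, we may write $\Phi=A_\theta+\nu_i(\phi_\theta)$, where $A_\theta$ and the function $\phi_\theta$ do not depend on $x_i$. Let $B_\theta:=A_\theta+\mu(\phi_\theta^+)$, which is the maximum of $A_\theta+\mu(f\phi_\theta)$ over $f:P\to\{0,1\}$. For an independent copy $x'$ of $x_i$,
\begin{align*}
\E\sup_\theta\big[A_\theta+\phi_\theta^+(x_i)\big]
&\le\E\sup_\theta\big[B_\theta+\sigma_i(\phi^+_\theta(x_i)-\phi^+_\theta(x'))\big]\\
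&\le\E\sup_\theta\big[B_\theta+2\sigma_i\phi^+_\theta(x_i)\big]
\le\E\sup_\theta\big[B_\theta+2\sigma_i\phi_\theta(x_i)\big].
\end{align*}
The first step uses Jensen's inequality and the symmetry of $x_i$ and $x'$. The second splits $B_\theta$ into two halves. For the third, the average over $\sigma_i$ equals $\sup_{\theta,\theta'}[(B_\theta+B_{\theta'})/2+|\phi_\theta^+(x_i)-\phi_{\theta'}^+(x_i)|]$, which can only grow when the positive parts are dropped. Doing this for $i=1,\dots,m$ proves~\eqref{eq:replace}.

Now expand $\Phi$ on the right of~\eqref{eq:replace}. Put $u:=\frac1m\sum_if_i$, $\beta:=\mu(u)$ and $\bar\sigma:=\frac1m\sum_i\sigma_i$. Here $|z_i|\le6$, and the $z_i$ have average $\bar z=2\beta-1-a+4\bar\sigma$. Since $\sqrt m\,\bar z^2\ge|\bar z|-1/\sqrt m$,
\[
-\frac{R\sqrt m}{m^2}\sum_{i\ne j}z_iz_j\le-R\sqrt m\,\bar z^2+\frac{36R}{\sqrt m}\le-R|2\beta-1-a|+4R|\bar\sigma|+\frac{37R}{\sqrt m}.
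\]
Since $g\ge0$, we also have $m^{-2}\sum_{i\ne j}g(f_i\mu,f_j\mu)\le g(u\mu,u\mu)$. So $\Phi$ is at most $H(u,a)-R|2\beta-1-a|$, which is at most $M$ by~\eqref{eq:trunc}, plus
\begin{multline*}
\frac{37R}{\sqrt m}+4R|\bar\sigma|+\frac2m\sum_i\sigma_i(R-\gamma(x_i))+\frac4{m^2}\sum_{i\ne j}\sigma_i\sigma_jg(x_i,x_j)\\
+\frac4{m^2}\sum_j\E_{y\sim\mu}\Big|\sum_{i\ne j}\sigma_ig(x_i,y)\Big|+\frac2m\sup_{a'\in[-1,1]}\Big|\sum_i\sigma_i\psi_{a'}(x_i)\Big|.
\end{multline*}
None of these terms depends on $a$ or the $f_i$. The second has mean at most $4R/\sqrt m$, the third and fourth have mean zero, and the fifth has mean at most $8R/\sqrt m$ by~\eqref{eq:g}. For the last, fix the samples and order them by decreasing $r(x_i)$. For every $a'$, the sequence $\psi_{a'}(x_i)$ is then non-increasing with values in $[0,3R]$. Summation by parts bounds the supremum by $3R\max_k|\sum_{i\le k}\sigma_i|$, whose mean is at most $6R\sqrt m$ by Doob's inequality. The total is $O(R/\sqrt m)$, as required.\qed

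\section{Algorithms for Sliding-Window Streams}

\begin{theorem}\label{thm:window}
For $\epsilon\in(0,1/2)$ and $w\ge2$, there is a sliding-window algorithm whose output at each fixed time is a $(1+\epsilon)$-approximation to the \maxcut value of the window with probability at least $2/3$. In the worst case it stores $O(\epsilon^{-2}\log w)$ IDs and uses
\[
O\big(\epsilon^{-2}\,b\log w+\epsilon^{-1}\log(w\Delta)\log(w\log\Delta)\big)
\]
bits in total.
\end{theorem}

Let $m=\Theta(\epsilon^{-2})$ be a large enough power of two, and let $\delta:=1/\sqrt m$. We assume $w>m$, as otherwise we can store the window. Write $D(\tau,t,c):=\sum_{j=\tau}^t\dist(p_j,c)$.

\subsection{The Algorithm}

\paragraph{Blocks and Anchors.}
A \emph{block} is a dyadic interval of positions $B=\{k2^i+1,\dots,(k+1)2^i\}$, where $i,k\ge0$. Let $B'$ be the next block of the same size. We say that $B$ is \emph{born} at time $(k+2)2^i$, when $B'$ ends. Its \emph{anchor} $c_B$ is obtained by drawing three independent uniform points from $B'$ and taking an endpoint of a closest pair among the three draws.

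A block is \emph{active} from its birth until the birth of its parent, which is at time $(k+3)2^i$ or $(k+4)2^i$. So at time $t$ the active blocks partition $[t-1]$, and at most two of them have any given size. We keep only those of size at most $w$.

\paragraph{Changing the Anchor.}
For each power of two $\ell\le w/m$, and each of the latest $4m$ complete blocks $J$ of size $\ell$, we store a uniform point $y_J$ of $J$. These points and the draws for the anchors come from independent reservoirs.

Suppose that a block $A$ with child $B$ is born at time $t$. Let $h(x):=\dist(x,c_A)-\dist(x,c_B)$ and $\ell:=\max\{1,|B|/m\}$. For $\tau\in B$ define
\[
\Gamma_B(\tau):=\sum_{j=\tau}^th(p_j)=D(\tau,t,c_A)-D(\tau,t,c_B),\qquad
\hat\Gamma_B(\tau):=\ell\sum_{J\subseteq[\tau,t],\ |J|=\ell}h(y_J).
\]
The second sum is over blocks. It can be computed at time $t$, because $[\tau,t]$ has at most $4|B|$ positions.

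\paragraph{Checkpoints.}
Each kept block $B$ has some positions marked as \emph{checkpoints}, always including its first and last. A checkpoint $\tau$ has a counter $F(\tau)$, meant to track $D(\tau,t,c_B)$. Let $G(\tau)$ be the maximum of $1$ and all counters at checkpoints $\tau'\ge\tau$, in any block. When $p_t$ arrives, for $t\ge2$, we update the reservoirs and do the following.
\begin{enumerate}
\item \emph{Add.} For each kept block $B$, add $\dist(p_t,c_B)$ to all its counters. Then create the block $\{t-1\}$, whose anchor is $p_t$, with $F(t-1):=\dist(p_{t-1},p_t)$.
\item \emph{Merge.} Consider each block $A$ of size at least $2$ born at time $t$. If $|A|>w$, discard its children. Otherwise add $\hat\Gamma_B(\tau)$ to $F(\tau)$ for each child $B$ and each checkpoint $\tau\in B$, and replace the children by $A$, which inherits their checkpoints.
\item \emph{Monotonize.} In each such new block $A$, replace every $F(\tau)$ by the maximum of $0$ and the counters at checkpoints $\tau'\ge\tau$ of $A$.
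\item \emph{Prune.} While some block $B$ has consecutive checkpoints $\tau_1<\tau_2<\tau_3$ with
\[
\tau_3-\tau_1\le\delta|B|\qquad\text{and}\qquad F(\tau_1)-F(\tau_3)\le\delta\,G(\tau_3),
\]
delete $\tau_2$.
\end{enumerate}
Except between Steps 2 and 3, the counters within each block are nonnegative and non-increasing.

\paragraph{Queries.}
We also keep $m$ independent uniform samples of the window, by the method of~\cite{BOZ12}. Cut the stream into chunks of length $w$. For each sample, keep a uniform element of the last complete chunk and one of the current chunk, with their positions. Use the former if it exists and lies in the window, and the latter otherwise.

Let the window $W$ occupy the positions $[s,T]$. If $s=T$, output $0$. Otherwise let $c$ be the anchor of the active block containing $s$, and let $F$ be the counter of the first checkpoint at or after $s$. Output the estimate of Corollary~\ref{cor:key}.

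\subsection{Proof of Theorem~\ref{thm:window}}

Fix the window $W$, with $s<T$, and let $o$ attain $\med(W)$. Call a block $B$ \emph{relevant} if it contains a position at least $s$ and is born by time $T$. Then $B'\subseteq[s+1,T]$, so $|B|<w$ and $c_B\in W$. If $\med(W)=0$, all counters at positions at least $s$ stay zero and the output is $0$. So assume $\med(W)\ge1$.

Let $\mathcal B_i$ be the set of relevant blocks of size $2^i$, and define
\[
\lambda_i:=\Big(\sum_{B\in\mathcal B_i}\dist(c_B,o)^2\Big)^{1/2},\qquad\Lambda:=\sum_i2^i\lambda_i.
\]
The following lemma, proved in Section~\ref{sec:anchors}, controls all relevant anchors at once.

\begin{lemma}\label{lem:anchors}
$\E\Lambda\le36\med(W)$.
\end{lemma}

\paragraph{Sampling Errors.}
For a relevant block $B$ whose parent $A$ is relevant, let
\[
e_B:=\max_{\tau\in B}|\hat\Gamma_B(\tau)-\Gamma_B(\tau)|+\delta|B|\dist(c_A,c_B).
\]
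Let $\err_i:=\sum_{j<i}\max_{|B|=2^j}e_B$, where the maximum is over such blocks and is $0$ if there are none. Let $\err:=\max_i\err_i$.

Condition on the anchors, and note that $|h|\le\dist(c_A,c_B)$. If $\ell=1$, then $\hat\Gamma_B=\Gamma_B$. Otherwise $\hat\Gamma_B(\tau)-\Gamma_B(\tau)$ has two parts. One is a suffix sum of at most $4m$ independent centered terms, each of variance at most $\ell^2\dist(c_A,c_B)^2$. The other comes from one incomplete block and has magnitude at most $\ell\dist(c_A,c_B)$. Since $\ell=\delta^2|B|$, Doob's inequality gives $(\E e_B^2)^{1/2}\le6\delta|B|\dist(c_A,c_B)$. Bounding a maximum by an $\ell_2$ norm,
\[
\E\max_{|B|=2^j}e_B\le6\delta\,2^j\Big(\sum_B\dist(c_A,c_B)^2\Big)^{1/2}\le6\delta\,2^j\big(\lambda_j+\sqrt2\,\lambda_{j+1}\big).
\]
Summing over $j$ and averaging over the anchors, we obtain
\begin{equation}\label{eq:err}
\E\,\err\le12\,\delta\,\E\Lambda=O(\delta\med(W)).
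\end{equation}

\paragraph{Accuracy of the Counters.}
Let $U:=\med(W)+4\Lambda+\err$. The next lemma is deterministic.

\begin{lemma}\label{lem:inv}
After the update at any time $t\in[s+1,T]$:
\begin{itemize}
\item[(a)] Every checkpoint $\tau\ge s$ in a block $B$ of size $2^i$ has $F(\tau)\le D(\tau,t,c_B)+\err_i\le U$.
\end{itemize}
Moreover, let $B$ be the active block containing $s$, of size $2^i$. Let $\tau^-\le s\le\tau^+$ be the nearest checkpoints, both equal to $s$ if $s$ is a checkpoint. Then:
\begin{itemize}
\item[(b)] $\tau^+-\tau^-\le\delta2^i$;
\item[(c)] $F(\tau^-)\ge D(s,t,c_B)-\err_i$;
\item[(d)] $F(\tau^-)-F(\tau^+)\le\delta U+2\,\err_i$.
\end{itemize}
\end{lemma}
\begin{proof}
The second inequality of (a) holds because $D(\tau,t,c_B)\le\med(W)+4\cdot2^i\dist(c_B,o)$. We check that each step preserves the rest. Step 1 adds the same amount to a counter and to the sum it tracks, and the new counter is exact.

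Consider Step 2 for a relevant child $B$ of size $2^i$. Since $\hat\Gamma_B(\tau)\le\Gamma_B(\tau)+e_B$, statement (a) holds in the parent with $\err_{i+1}$. If $s\in B$, then (b) gives $|\Gamma_B(\tau^\pm)-\Gamma_B(s)|\le\delta|B|\dist(c_A,c_B)$. So $|\hat\Gamma_B(\tau^\pm)-\Gamma_B(s)|\le e_B$, and (b), (c) and (d) hold with $i+1$.

Step 3 replaces a counter by itself, by $0$, or by a later counter of the same block. This preserves (a), because $D(\tau,t,c_A)$ is nonnegative and non-increasing in $\tau$. It preserves (c), because counters only grow. The new $F(\tau^-)$ is the larger of the old $F(\tau^-)$ and the new $F(\tau^+)$, so (d) is preserved too.

A deletion in Step 4 changes $(\tau^-,\tau^+)$ only if $\tau_1<s<\tau_3$, and then the new pair is $(\tau_1,\tau_3)$. The pruning rule gives (b). It also gives (d), since $G(\tau_3)\le U$ by (a). Finally, $F(\tau_1)$ is at least the old $F(\tau^-)$, which gives (c).
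\end{proof}

At time $T$, the lemma yields
\[
\med(W,c)-\delta U-3\,\err\le F(\tau^+)\le\med(W,c)+\err.
\]
Also $\med(W,c)\le\med(W)+4\Lambda$. Together with Lemma~\ref{lem:anchors} and~\eqref{eq:err}, this proves~\eqref{eq:goal} for $W$. Correctness follows from Corollary~\ref{cor:key}.

\paragraph{Space.}
The points $y_J$, the anchors and the window samples make up $O(m\log w)$ IDs. Among them only the $O(m)$ window samples need positions. A position takes $O(\log w)$ bits, since all kept positions have age $O(w)$.

We count the checkpoints after pruning. Fix a block $B$ with first position $f$ and last position $l$. Every triple of consecutive checkpoints violates one of the two pruning conditions, and at most $2/\delta$ triples violate the first. Let $\Psi(\tau):=F(\tau)+G(l)$. On $B$, this is non-increasing and satisfies $G(l)\le\Psi(\tau)\le2G(\tau)$. A triple violating the second condition has $\Psi(\tau_1)>(1+\delta/2)\Psi(\tau_3)$. Hence $B$ has $O(\delta^{-1}\log(2G(f)/G(l)))$ checkpoints.

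Every counter is $O(w\Delta)$, because Step 1 contributes at most $4w\Delta$ in total and Step 2 at most $4\cdot2^i\Delta$ for each size $2^i\le w$. Since $G\ge1$ is non-increasing, the logarithms telescope over the $O(\log w)$ kept blocks. So there are $O(\delta^{-1}\log(w\Delta))$ checkpoints.

Finally, after Steps 1 and 3 we round each counter down to $\lceil2\log w\rceil+1$ significant bits, and to zero if it is below $w^{-2}$. A checkpoint then takes $O(\log(w\log\Delta))$ bits. Rounding down preserves monotonicity, (a) and (b). By (a) and (d), $F(\tau^\pm)=O(U)$, so one rounding weakens (c) and (d) by $O(U/w^2)$. The at most $2w$ roundings since time $s$ add $O(U/w)=O(\delta U)$, and~\eqref{eq:goal} still holds.\qed

\subsection{Proof of Lemma~\ref{lem:anchors}: The Quality of the Anchors}\label{sec:anchors}

For $r\ge0$, let $n_r$ count the points of $W$ farther than $r$ from $o$, so that $\int_0^\infty n_r\,dr=\med(W)$. Let $X_i(r)$ count the blocks $B\in\mathcal B_i$ with $\dist(c_B,o)>3r$. Minkowski's inequality gives $\lambda_i\le3\int_0^\infty\sqrt{X_i(r)}\,dr$.

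Suppose that two of the three draws for $c_B$ are within $r$ of $o$. The closest pair then has length at most $2r$ and contains one of these two draws, so $\dist(c_B,o)\le3r$. Hence $\Pr[\dist(c_B,o)>3r]\le3f_B^2$, where $f_B$ is the fraction of $B'$ farther than $r$ from $o$.

The blocks $B'$ for $B\in\mathcal B_i$ are disjoint parts of $W$, so $\sum_Bf_B\le y:=n_r/2^i$. Thus $\E X_i(r)\le3\min\{y,y^2\}$. As $X_i(r)$ is a nonnegative integer, $\E\sqrt{X_i(r)}\le\min\{\sqrt{3y},3y^2\}$. Therefore
\[
\sum_i2^i\,\E\sqrt{X_i(r)}\le\sum_{2^i\le n_r}\sqrt{3\cdot2^in_r}+\sum_{2^i>n_r}\frac{3n_r^2}{2^i}\le12\,n_r.
\]
Integrating over $r$ completes the proof.\qed

\section{Lower Bound for Sliding-Window Streams}

\begin{theorem}\label{thm:window-lb}
There are constants $C,\epsilon_0>0$ with the following property. Let $\epsilon\le\epsilon_0$ and $\min\{w,2^b\}\ge(\epsilon^{-1}\log\Delta)^C$. There is a public metric with at most $2^b$ points and nonzero distances in $[1,\Delta]$ on which every sliding-window $(1+\epsilon)$-approximation algorithm uses
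\[
\Omega\big(\epsilon^{-2}\,b\log w+\epsilon^{-1}\log(w\Delta)\log w\big)
\]
bits. For insertion-only streams with $n\ge C\epsilon^{-2}$ and $2^b\ge\epsilon^{-C}$, $\Omega(\epsilon^{-2}b)$ bits are needed.
\end{theorem}

In \emph{augmented indexing}, Alice holds a string of $N$ bits, and Bob holds an index together with all earlier bits. If Bob is to learn the indexed bit with probability $2/3$ from one message, that message needs $\Omega(N)$ bits, even with shared randomness~\cite{MNSW98}. In our reductions the message is the algorithm's memory. By taking the median of $O(1)$ copies, we may assume that each query fails with probability at most $0.01$. It suffices to prove the two terms separately.

\subsection{The First Term}

The metric below is in the spirit of the coreset lower bound for finite metrics in~\cite{CLSS22}.

\paragraph{The Metric.}
Let $t$ be the largest power of two with $\theta:=1/\sqrt{3t}\ge32\epsilon$. Let $q:=\lfloor b/2\rfloor$ and $k:=tq=\Theta(\epsilon^{-2}b)$. Cubic polynomials over $\mathbb F_t$ give a list $\mathcal H$ of $t^4$ vectors in $\{\pm1\}^t$ such that a uniform $h\in\mathcal H$ has $4$-wise independent uniform coordinates. Define
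\[
X:=\{(s_1h,\dots,s_qh):h\in\mathcal H,\ s_1,\dots,s_q\in\{\pm1\}\}\subseteq\{\pm1\}^k.
\]
For $v\in\mathbb R^t$ we have $\E\langle h,v\rangle^2=\|v\|_2^2$ and $\E\langle h,v\rangle^4\le3\|v\|_2^4$. H\"older's inequality then gives $\E|\langle h,v\rangle|\ge\|v\|_2/\sqrt3\ge\theta\|v\|_1$. So for every $u=(u_1,\dots,u_q)\in\mathbb R^k$,
\[
\max_{x\in X}\langle x,u\rangle\ge\E\sum_{i}|\langle h,u_i\rangle|\ge\theta\|u\|_1.
\]
By the separation theorem, the convex hull of $X$ contains $[-\theta,\theta]^k$.

The metric consists of $X$ and further points $y_1,\dots,y_k$. We set $\dist(x,y_j):=(3+x_j)/2$ for $x\in X$, and put all other distinct pairs at distance $1$. Nonzero distances lie in $\{1,2\}$, so the triangle inequality holds. There are at most $t^42^q+k\le2^b$ points.

Consider a window with $n'\le w/2$ points from $X$ and $w-n'$ copies of $y_j$. A cut's value is affine in the number of copies on one side, so some maximum cut keeps the copies together. Moving a point of $X$ away from their side gains at least $w-n'$ and loses at most $n'$. Hence the \maxcut value is $(w-n')\sum_x\dist(x,y_j)$, summed over the $n'$ points.

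\paragraph{The Data Stream.}
Let $n_0:=400/\theta^2$ and $L:=\lfloor\log(w/(4n_0))\rfloor=\Omega(\log w)$. Alice holds $\sigma^1,\dots,\sigma^L\in\{\pm1\}^k$. For $\ell=L,\dots,1$ she inserts \emph{group} $\ell$: she draws $n_0$ independent points from a distribution on $X$ with mean $\theta\sigma^\ell$, and inserts $2^\ell$ copies of each. This makes at most $w/2$ points.

To find $\sigma^\ell_j$, Bob appends copies of $y_j$. When the window is full and begins at group $\ell$, he learns the total distance $A_\ell$ from groups $\ell,\dots,1$ to $y_j$, with one-sided error at most $\epsilon A_\ell\le\epsilon2^{\ell+2}n_0$. He learns $A_{\ell-1}$ in the same way, with $A_0=0$. If $\bar x_j$ is the average $j$-th coordinate in group $\ell$, then $A_\ell-A_{\ell-1}=2^\ell n_0(3+\bar x_j)/2$. So he learns $\bar x_j$ within $8\epsilon\le\theta/4$. By Chebyshev's inequality, $|\bar x_j-\theta\sigma_j^\ell|<\theta/2$ with probability at least $0.99$. Thus he recovers $\sigma_j^\ell$ with probability at least $0.97$, and the space is $\Omega(Lk)=\Omega(\epsilon^{-2}b\log w)$.

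With a single group and a stream of total length $n$, nothing needs to expire. This gives the insertion-only bound.

\subsection{The Second Term}

We adapt the construction for sliding-window sums in~\cite{DGIM02}. The metric is $\{0,1,2,4,\dots,2^{\lfloor\log\Delta\rfloor}\}$ on the line. A full window with sum $\Sigma$ and at most $\epsilon w$ nonzero points has \maxcut value between $(1-\epsilon)w\Sigma$ and $w\Sigma$. So a query reveals $\Sigma$ within $2\epsilon\Sigma$.

Let $K$ be the largest power of two not above $w^{1/4}$, let $L:=\lfloor\log\Delta\rfloor+\log K$, and let $t:=\lfloor1/(32\epsilon)\rfloor$. A \emph{segment} of level $\ell\in[L]$ has $K$ slots of $K$ positions each. One slot holds points of sum $2^\ell$, and all other positions hold $0$. Alice inserts $t$ segments of each level $\ell=L,\dots,1$. She encodes $\log K$ bits in the index of each occupied slot, most significant bit first. Her stream has length $LtK^2\le\epsilon w$.

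Bob appends zeros. A window starting in or just after a level-$\ell$ segment has sum at most $t2^{\ell+1}$, which he learns within $2^\ell/8$. Two queries therefore tell him whether the occupied slot of that segment is at or after a slot of his choice. This determines any bit of its index from the earlier bits. The space is thus $\Omega(Lt\log K)=\Omega(\epsilon^{-1}\log(w\Delta)\log w)$, which finishes the proof of Theorem~\ref{thm:window-lb}.\qed

\section{Lower Bound for Dynamic Streams}

\begin{theorem}\label{thm:dyn-lb}
Let $\alpha\ge1$, and let $n$ and $\Delta/\alpha$ be sufficiently large. In the distance oracle model with IDs of $\log n+O(1)$ bits, consider an algorithm that outputs an $\alpha$-approximation with probability at least $0.55$ on every dynamic stream of at most $n$ updates. It must use $\Omega(\min\{\Delta/\alpha,\ n/\log^3n\})$ bits.
\end{theorem}

Let $K$ be the largest power of two not above $n/(\log n+2)$. Let $k=2^L$ be the largest power of two not above $\min\{K,\Delta/\alpha\}$.

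\paragraph{The Points and the Data Stream.}
Every point has a \emph{color} in $[K]$. Draw a chain $[K]=A_0\supset A_1\supset\dots\supset A_L$, in which each set is a uniform half of the previous one. Draw $c^*$ uniformly from $A_L$. Phase $0$ inserts one point of each color. Phase $i\in[L]$ inserts $2^{i-1}$ new points of each color in $A_i$. The \emph{deletion stage} then deletes all points whose color is not $c^*$.

The $K(1+L/2)$ points receive the \emph{labels} $1,\dots,K(1+L/2)$ by a uniform bijection. Each label has an independent uniform \emph{tag} bit, and an ID is a label with its tag. Within each phase, and within the deletion stage, updates come in order of label. There are at most $K(L+2)\le n$ updates.

Let $C_c^i$ be the set of labels of color $c$ inserted in phases $0,\dots,i$. For $c\in A_i$ it has size $2^i$. The final dataset is $C^L_{c^*}$. Let $z$ be its point from phase $0$.

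\paragraph{The Two Metrics.}
Under $\dist_0$, distinct points are at distance $1$ if they share a color, and at distance $\Delta$ otherwise. The metric $\dist_1$ is the same, except that $z$ is at distance $\Delta$ from every other point. Both are ultrametrics. The final \maxcut value is $k^2/4$ under $\dist_0$, and at least $\Delta(k-1)\ge\alpha k^2/2$ under $\dist_1$. So no output is correct for both.

\begin{proof}[Proof of Theorem~\ref{thm:dyn-lb}]
Choose one of the two metrics uniformly. By fixing its random bits, we may take the algorithm to be deterministic. A query with an ID that has not occurred sends it to an absorbing failure state, and we do not count that query as made. Suppose that there are at most $2^s$ states, including this one, where $s$ is an integer with $s+10\le10^{-4}\min\{k,K/L^2\}$.

Consider the run under $\dist_0$. Let $T_0$ be the set of phase-$0$ labels queried during phases $1,\dots,L$. Let $T$ be the set of labels in $C^L_{c^*}$ queried during the deletion stage, including the computation of the output. The two metrics agree on pairs from phase $0$ and on pairs avoiding $z$. So the two runs coincide unless $z\in T_0\cup T$. By Lemmas~\ref{lem:ins} and~\ref{lem:del} below, this event has probability at most
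\[
\frac{s+10}K+2^{-10}+\frac{s+1}k+L\sqrt{s/K}<0.02.
\]
The success probability is then at most $0.51$, a contradiction. Hence $s=\Omega(\min\{k,K/L^2\})$, which gives the theorem.
\end{proof}

\subsection{Few IDs Can Be Recalled}

The following counting argument is from~\cite{JPW25}.

\begin{lemma}\label{lem:recall}
For every integer $j\ge1$, both $\Pr[|T_0|\ge j]$ and $\Pr[|T|\ge j]$ are at most $2^{s-j}$.
\end{lemma}
\begin{proof}
We treat $T$; the proof for $T_0$ is the same. Fix everything except the tags of $C^L_{c^*}$. These labels do not occur in the updates of the deletion stage. From each of the $2^s$ states, simulate the stage, answering queries on these labels as if their tags were right. The simulation does not depend on the true tags. If it names $j$ distinct such labels, the tags it first gives to the first $j$ of them are all right with probability $2^{-j}$. The real run follows one of the simulations until it fails, so a union bound applies.
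\end{proof}

\subsection{Insertion Stage}

\begin{lemma}\label{lem:ins}
$\Pr[z\in T_0]\le(s+10)/K+2^{-10}$.
\end{lemma}
\begin{proof}
Fix everything except the bijection between the phase-$0$ labels and the colors, which remains uniform. All nonzero distances within phase $0$ equal $\Delta$, so the state after that phase is fixed. The later insertions are fixed too. Queries depend on the bijection only through the colors of the labels they involve. Hence each newly queried phase-$0$ label has a uniform color among those not yet exposed, and $z$ is among the first $s+10$ of them with probability at most $(s+10)/K$. Now apply Lemma~\ref{lem:recall}.
\end{proof}

\subsection{Deletion Stage}

\begin{lemma}\label{lem:del}
$\Pr[z\in T]\le(s+1)/k+L\sqrt{s/K}$.
\end{lemma}
\begin{proof}
Let $f_i:=2^{-i}\,\E|T\cap C^i_{c^*}|$. Then $f_0=\Pr[z\in T]$, and $f_L=\E|T|/k\le(s+1)/k$ by Lemma~\ref{lem:recall}. It suffices to show that $f_{i-1}-f_i\le\sqrt{s/K}$ for each $i\in[L]$.

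Let $M$ be the state after phase $i$. Let $Z'$ consist of all tags, the sets $A_0,\dots,A_i$, and the sets $C^i_c$ for all colors $c$. Let $Z$ consist of $Z'$, the sets $A_{i+1},\dots,A_L$, the color $c^*$, and all sets $C_c^j$ with $j>i$. For $c\in A_i$ put $Y_c:=C_c^{i-1}$. We use three properties.
\begin{enumerate}
\item Given $Z'$, the sets $Y_c$ are independent, and $Y_c$ is a uniform half of $C_c^i$.
\item Given $Z'$, the rest of $Z$ is independent of $(M,(Y_c)_c)$, and $c^*$ is uniform in $A_i$. Indeed, $M$ depends only on phases $0,\dots,i$, and the rest of $Z$ is drawn using only $A_i$ and the set of unused labels.
\item $T$ is a function of $(M,Z)$. Indeed, $Z$ determines the remaining updates, the color of every label, and which IDs may be queried at each later time.
\end{enumerate}
Measure information in nats. By the first property, for every value of $Z'$ the mutual informations between $M$ and the individual $Y_c$ sum to at most the entropy of $M$, which is at most $s$. By the second,
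\[
I:=I(Y_{c^*};M\mid Z)\le s/|A_i|=2^is/K.
\]

Fix $Z$ and let $\xi:=2^{1-i}|T\cap Y_{c^*}|-2^{-i}|T\cap C^i_{c^*}|$. If $Y_{c^*}$ were drawn independently of $M$, then by the third property and Hoeffding's bound for sampling without replacement~\cite{Hoeffding63}, we would have $\ln\E e^{\lambda\xi}\le\lambda^2/2^{i+2}$ for all $\lambda>0$. As in~\cite{XR17}, we transfer this to the true joint law by the inequality $\E_\pi\varphi\le\mathrm{KL}(\pi\|\pi')+\ln\E_{\pi'}e^{\varphi}$. Averaging over $Z$ gives
\[
\lambda\,(f_{i-1}-f_i)=\lambda\,\E\xi\le I+\lambda^2/2^{i+2}.
\]
Optimizing $\lambda$ yields $f_{i-1}-f_i\le\sqrt{I/2^i}\le\sqrt{s/K}$.
\end{proof}

\section{Algorithms for Dynamic Streams}

In this section $\tilde O$ hides factors $\poly(b,\log(n\Delta/\epsilon))$, where $n$ bounds the number of updates.

\begin{theorem}\label{thm:dyn-ub}
The following can be computed in a dynamic stream with probability at least $2/3$.
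\begin{itemize}
\item[(a)] In the distance oracle model, a $(1+\epsilon)$-approximation in $\tilde O(\epsilon^{-2}\Delta)$ bits, and for $\alpha\ge3$ an $\alpha$-approximation in $\tilde O(1+\Delta/\alpha)$ bits.
\item[(b)] In the public-metric model, a $(1+\epsilon)$-approximation in $\tilde O(\epsilon^{-2})$ bits.
\end{itemize}
\end{theorem}

Since the stream itself fits in $O(nb)$ bits, part (a) matches Theorem~\ref{thm:dyn-lb} up to the hidden factors.

\subsection{Some Tools}

We use the perfect $\ell_1$ sampler of Jayaram and Woodruff~\cite{JW21}. For $\zeta>0$ it takes $\poly(b,\log(n/\zeta))$ bits. If the final multiset is nonempty, its output is within total variation distance $\zeta$ of a uniform element. We take $\zeta$ to be $0.01$ divided by the number of samplers, and treat all of them as exact.

As in~\cite{CJK23}, we sample according to a simpler distance that dominates $\dist$. Suppose that we can evaluate $\tilde O(1)$ maps $\chi_j:V\to\{0,1\}$, with weights $a_j>0$, such that
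\begin{equation}\label{eq:dom}
d'(x,y):=\sum_ja_j|\chi_j(x)-\chi_j(y)|\ge\dist(x,y)\qquad\text{and}\qquad Q':=\sum_{x,y\in P}d'(x,y)\le\lambda\,Q(P).
\end{equation}
We maintain the numbers $n_{j,0},n_{j,1}$ of points on the two sides of each $\chi_j$. They determine $Q'$ and $q'(x):=\sum_{y\in P}d'(x,y)$. If $Q'=0$, the answer is $0$. Otherwise, choose $j$ with probability proportional to $a_jn_{j,0}n_{j,1}$, take a uniform point from each side, and order the two at random. This produces each pair $(x,y)$ with probability $d'(x,y)/Q'$. One such \emph{pair sample} needs one sampler for each side of each $\chi_j$, hence $\tilde O(1)$ bits.

\begin{lemma}\label{lem:dom}
Under~\eqref{eq:dom}, $\tilde O(\lambda\epsilon^{-2})$ bits suffice for a $(1+\epsilon)$-approximation with probability $0.9$.
\end{lemma}
\begin{proof}
Let $k:=|P|$ and $Q:=Q(P)$, and draw $c$ uniformly from $P$. With probability at least $0.99$ we have $\med(P,c)\le100Q/k$. Fact~\ref{fact:basic} gives $\med(P,x)\ge Q/(2k)$ for every $x$. So
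\[
k\dist(x,c)\le\med(P,x)+\med(P,c)\le201\med(P,x)\le201\,q'(x).
\]
If $x$ is the first point of a pair sample, then $\dist(x,c)Q'/q'(x)$ has mean $\med(P,c)$ and is at most $201\lambda Q/k$. Its variance is therefore $O(\lambda Q^2/k^2)$. The average $F$ of $\lceil\lambda m\rceil$ copies has expected error $O(Q/(k\sqrt m))$. By Lemma~\ref{lem:key}, with $m$ further uniform samples, $k^2\Est(F/k)$ has expected error $O(Q/\sqrt m)$. Take $m=\Theta(\epsilon^{-2})$ and apply Markov's inequality and Fact~\ref{fact:basic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn-ub}}

\paragraph{Part (a).}
Use the $b$ bits of the ID as the maps $\chi_j$, each with weight $\Delta$. Then $\dist\le d'\le\lambda\dist$ for $\lambda:=b\Delta$, and Lemma~\ref{lem:dom} gives the first claim.

For the second, the ratio $\dist(x,y)/d'(x,y)$ of a pair sample lies in $[1/\lambda,1]$ and has mean $\mu:=Q(P)/Q'$. Let $\eta:=\alpha/(100\lambda)$, and let $Y$ be the average of $t:=\lceil250/\eta\rceil$ such ratios. By Chebyshev's inequality, with probability at least $0.99$,
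\[
|Y-\mu|\le10\sqrt{\mu/t}\le\mu/10+\eta.
\]
Then $\hat\mu:=\max\{1/\lambda,(Y-\eta)/1.1\}$ satisfies $\hat\mu\le\mu\le(1.1+\alpha/50)\hat\mu/0.9\le\alpha\hat\mu/2$. By Fact~\ref{fact:basic}, $\hat\mu Q'/4$ is an $\alpha$-approximation.

\paragraph{Part (b).}
We use Bourgain's embedding~\cite{Bourgain85} with pairwise independent sets, following~\cite{LLR95}. For each $j\in[b]$, draw $t=O(b)$ independent sets $A\subseteq V$. Each contains every point with probability $p_j:=2^{-j-2}$, pairwise independently, and is described by $O(b)$ bits. Let $f_A(x):=\min_{y\in A}\dist(x,y)$, or $0$ if $A$ is empty. This function is $1$-Lipschitz, and we can compute it by scanning $V$.

Fix $x\ne y$. Let $r_j$ be the least radius at which the closed balls around $x$ and $y$ both have at least $2^j$ points, capped at $\dist(x,y)/2$. Then $r_0=0$ and $r_b=\dist(x,y)/2$. Suppose that $r_j>r_{j-1}$. One of the open balls of radius $r_j$, say around $x$, has fewer than $2^j$ points. It is disjoint from the closed ball of radius $r_{j-1}$ around $y$, in which we fix $2^{j-1}$ points. With probability at least
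\[
2^{j-1}p_j\big(1-(2^j+2^{j-1})p_j\big)>1/16,
\]
the set $A$ contains exactly one of these points and misses the open ball. In that case $|f_A(x)-f_A(y)|\ge r_j-r_{j-1}$. By Chernoff's bound and a union bound over $x,y,j$, with probability $0.99$ all pairs satisfy $\sum_A|f_A(x)-f_A(y)|\ge t\dist(x,y)/64$.

Let $D:=\lceil\log(128b\Delta)\rceil$ and $\phi_A(x):=\lfloor128b\,f_A(x)\rfloor+s_A$, where $s_A$ is uniform in $\{0,\dots,2^D-1\}$. As our maps $\chi$ we take the bits $i=0,\dots,D$ of each $\phi_A$, giving bit $i$ the weight $2^i$. For $x\ne y$,
\[
d'(x,y)\ge\sum_A|\phi_A(x)-\phi_A(y)|\ge2bt\dist(x,y)-bt\ge\dist(x,y).
\]
On the other hand, $|\phi_A(x)-\phi_A(y)|\le129b\dist(x,y)$. Over the choice of $s_A$, bit $i$ differs with probability at most $2^{-i}|\phi_A(x)-\phi_A(y)|$. Hence $\E Q'\le129b^2t(D+1)\,Q(P)$. By Markov's inequality, \eqref{eq:dom} holds with $\lambda=\tilde O(1)$ with probability at least $0.98$. Lemma~\ref{lem:dom} completes the proof.\qed

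\begin{thebibliography}{99}
\small
\bibitem{BK26} I.~Bender and R.~Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.
\bibitem{Bourgain85} J.~Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.}, 1985.
\bibitem{BO10} V.~Braverman and R.~Ostrovsky. Effective computations on sliding windows. \emph{SIAM J. Comput.}, 2010.
\bibitem{BOZ12} V.~Braverman, R.~Ostrovsky and C.~Zaniolo. Optimal sampling from sliding windows. \emph{J. Comput. Syst. Sci.}, 2012.
\bibitem{CJK23} X.~Chen, S.~H.-C. Jiang and R.~Krauthgamer. Streaming Euclidean Max-Cut: dimension vs data reduction. In \emph{STOC}, 2023.
\bibitem{CLSS22} V.~Cohen-Addad, K.~G. Larsen, D.~Saulpic and C.~Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. In \emph{STOC}, 2022.
\bibitem{CSS16} V.~Cohen-Addad, C.~Schwiegelshohn and C.~Sohler. Diameter and $k$-center in sliding windows. In \emph{ICALP}, 2016.
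\bibitem{DGIM02} M.~Datar, A.~Gionis, P.~Indyk and R.~Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM J. Comput.}, 2002.
\bibitem{FK01} W.~Fernandez de la Vega and C.~Kenyon. A randomized approximation scheme for metric MAX-CUT. \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem{FS05} G.~Frahling and C.~Sohler. Coresets in dynamic geometric data streams. In \emph{STOC}, 2005.
\bibitem{GHM26} J.~Giliberti, M.~Hajiaghayi and M.~Monemizadeh. Optimal bounds for sliding-window $k$-center. arXiv:2612.12019, 2026.
\bibitem{Hoeffding63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 1963.
\bibitem{Indyk99} P.~Indyk. Sublinear time algorithms for metric space problems. In \emph{STOC}, 1999.
\bibitem{JW21} R.~Jayaram and D.~P. Woodruff. Perfect $L_p$ sampling in a data stream. \emph{SIAM J. Comput.}, 2021.
\bibitem{JPW25} S.~H.-C. Jiang, P.~Peng and H.~Wang. Streaming Max-Cut in general metrics. arXiv:2510.04435, 2025.
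\bibitem{KPSW25} S.~Khanna, A.~Padaki, K.~Singal and E.~Waingarten. A polynomial space lower bound for diameter estimation in dynamic streams. arXiv:2510.04918, 2025.
\bibitem{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LLR95} N.~Linial, E.~London and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica}, 1995.
\bibitem{MW26} N.~Menand and E.~Waingarten. Streaming and massively parallel algorithms for Euclidean Max-Cut. arXiv:2503.14362, 2025.
\bibitem{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 1998.
\bibitem{WZZ23} D.~P. Woodruff, P.~Zhong and S.~Zhou. Near-optimal $k$-clustering in the sliding window model. arXiv:2311.00642, 2023.
\bibitem{XR17} A.~Xu and M.~Raginsky. Information-theoretic analysis of generalization capability of learning algorithms. In \emph{NeurIPS}, 2017.
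\end{thebibliography}

\end{document}
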